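\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\newtheorem{conven}[thm]{Convention}
\DeclareMathOperator{\alk}{alk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\sky}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
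\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Linking of skies and the space of causal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{causality, skies, affine linking number, Legendrian link,
globally hyperbolic space-time, microlocal sheaf theory}

\begin{abstract}
Let $x,y$ be events with disjoint skies in a globally hyperbolic
space-time with Cauchy surface $M^m$. Chernov and Rudyak proved, under a
curvature hypothesis, that the affine linking number of the skies decides
whether $x$ and $y$ are causally related. We drop the hypothesis and
describe what the link of skies records about the space $C(x,y)$ of causal
curves from $x$ to $y$.

Up to sign, the affine linking number is the Euler characteristic of
$C(x,y)$. For $m\ge3$, the Euler characteristics of the parts of $C(x,y)$
in the various homotopy classes classify the link up to smooth isotopy.
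For $m=2$ we settle the Low conjecture for the two remaining surfaces,
$S^2$ and $\RP^2$. This gives, in every dimension, a necessary and
sufficient condition for topological linking to detect causality.

The Legendrian isotopy class of the link determines the stable homotopy
type of $C(x,y)$, unless $M$ is finitely covered by a closed manifold whose
cohomology ring has one generator. It does not determine the homotopy
type. For the excluded $M$, causally related events can have Legendrian
unlinked skies only if $C(x,y)$ has the cohomology of a truncation of the
space of all paths.
\end{abstract}
\maketitle

\section{Preliminaries}

All space-times $(X^{m+1},g)$ are smooth, connected and globally
hyperbolic, and $m\ge2$. They need not be orientable. We write $x\le y$ for
$y\in J^+(x)$, and we refer to \cite{BEE} for causality theory. Only the
conformal class of $g$ matters below. So by \cite{BS} we may take
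$$X=M\times\R,\qquad g=-dt^2+h_t,$$
where the $h_t$ are Riemannian metrics on $M$ and each $M_t=M\times t$ is a
Cauchy surface. The universal cover $\wt X=\wt M\times\R$ has the same form.

Let $\pr:ST^*M\to M$ be the spherical cotangent bundle and $S_q$ its fiber
over $q$. Let $\mathcal N$ be the space of future directed light rays. The
map $\iota_t:\mathcal N\to ST^*M$, $\gamma\mapsto g(\dot\gamma,\cdot)|_{M_t}$,
is a contactomorphism, and $\varphi_t=\iota_t\iota_0^{-1}$ is a contact
isotopy. The rays through an event $x$ form its {\it sky\/} $\sky_x$, which
is a Legendrian sphere. Since the $\iota_t$ are isotopic, we can compare
links of skies in any two space-times with the same $M$.

\begin{defin}
A {\it link\/} is an ordered pair of disjoint unoriented spheres
$S^{m-1}\subset ST^*M$. It is {\it topologically\/} (respectively {\it
Legendrian\/}) {\it unlinked\/} if it is smoothly (respectively Legendrian)
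isotopic to a pair of distinct fibers. The skies of causally unrelated
events are Legendrian unlinked \cite[Theorem 3.1]{CR}. Topological or
Legendrian linking {\it detects causality\/} in $X$ if the skies of
causally related events are never unlinked in that sense.
\end{defin}

\begin{defin}
A pair of events $x=(a,t_x)$, $y=(b,t_y)$ is {\it regular\/} if the skies
are disjoint and $y\notin J^-(x)$. Two events with disjoint skies form a
regular pair in at least one order.

Let $C(x,y)$ be the space of future directed causal curves from $x$ to $y$.
These are the Lipschitz paths $c:[t_x,t_y]\to M$ from $a$ to $b$ with
$|\dot c|_{h_t}\le1$, and the topology is that of uniform convergence. This
space lies in the space $P(x,y)$ of all continuous paths from $a$ to $b$.
For a regular pair it has the homotopy type of a finite complex
(Lemma~\ref{model}). The {\it Euler function\/} of the pair is
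$$\chi_{x,y}:\pi_0P(x,y)\to\Z,\qquad
\chi_{x,y}(\alpha)=\chi\bigl(C(x,y)\cap\alpha\bigr).$$
We regard it as a function on $\pi_1(M)$, defined up to left and right
translations.
\end{defin}

\begin{conven}
In proofs we take $x=(a,0)$ and $y=(b,T)$ with $T>0$. Nothing is lost,
because all causally unrelated pairs have isotopic links and empty
$C(x,y)$. Using $\iota_T$, we write the link of skies as
$(\varphi_T(S_a),S_b)$.
\end{conven}

\begin{defin}\label{group}
Orient $\wt M$, and hence the fibers of $ST^*\wt M$. An isotopy $\Lambda^s$,
$s\in[0,1]$, of spheres that starts at $S_a$ lifts to an isotopy
$\wt\Lambda^s$ that starts at $S_{\tilde a}$. Its {\it front disk\/} is the
map $\Delta(sv)=\pr\wt\Lambda^s(v)$, $|v|=1$, of the unit disk of
$T^*_{\tilde a}\wt M$ to $\wt M$.

Suppose that the isotopy is a loop. Then $\Delta$ defines a map
$S^m\to\wt M$. Let $c$ be its degree, with $c=0$ for noncompact $\wt M$.
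Let $\eps=\pm1$ be the degree of the resulting map from $S_{\tilde a}$ to
the final fiber. The affine maps $n\mapsto c+\eps n$ of $\Z$ that arise from
smooth loops form a group $\cA(M)$. This group is trivial unless $\wt M$ is
a closed rational homology sphere (Lemma~\ref{groupA}).

Functions $\lambda,\lambda':\pi_1(M)\to\Z$ are {\it equivalent\/} if there
are $\beta,\gamma\in\pi_1(M)$ and $\mathsf a\in\cA(M)$ with
$\lambda'(\alpha)=\mathsf a(\lambda(\beta\alpha\gamma))$ for all $\alpha$.
\end{defin}

\begin{defin}
We call $M$ {\it exceptional\/} if $\wt M$ is compact and the ring
$H^*(\wt M;\Z)$ is generated by one element. Examples are the compact rank
one symmetric spaces and their quotients.
\end{defin}

\section{Introduction and Results}

Low \cite{Low} proposed to read off the causal relation between two events
from the link of their skies. Chernov and Rudyak \cite{CR} introduced for
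this purpose the affine linking number $\alk$, defined for oriented $M$.
Their theorem \cite[Theorem 2.4]{CR} has two hypotheses: $\alk$ takes values
in $\Z$, and some metric conformal to $g$ has nonnegative timelike sectional
curvatures. Its conclusion is that events with disjoint skies are causally
related exactly when $\alk\ne0$. They asked in which space-times all
causally related events have linked skies.

Chernov and Nemirovski proved that topological linking detects causality if
$m=2$ and $M\neq S^2,\RP^2$ \cite{CN1}, and that Legendrian linking does so
if $\wt M$ is noncompact \cite{CN2}. Chernov \cite{Ch} extended the last
result to all $M$ that are not exceptional, using the Bott--Samelson theorem
of Frauenfelder, Labrousse and Schlenk \cite{FLS}. For $M=\R^2$ the
nontriviality of the link is seen by Khovanov homology \cite{CMP}. On the
other hand, topological linking can fail to detect causality when $m\ge3$
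\cite{Low,NT}, and Legendrian linking can fail when $M$ is exceptional
\cite{CR}. We know of no earlier general criterion in these two situations.

The theorems just quoted say that the link detects whether $C(x,y)$ is
empty. We show that it remembers much more of this space.

\medskip
{\bf 1. The affine linking number.}

\begin{thm}[see Theorem~\ref{alkchi}]\label{A}
Let $M$ be oriented. For every regular pair,
$$\alk(\sky_x,\sky_y)=\pm\chi\bigl(C(x,y)\bigr)$$
in the group of values of $\alk$, with a sign depending only on $m$. If this
group is $\Z$ and all conjugate points along null geodesics have even
multiplicity, then $x\le y$ if and only if $\alk(\sky_x,\sky_y)\ne0$.
\end{thm}

The curvature hypothesis of \cite{CR} forbids null conjugate points
altogether, so the theorem of \cite{CR} is a special case.

\medskip
{\bf 2. Topological linking.} The next two theorems answer the question of
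Chernov and Rudyak in all dimensions, with no hypothesis on $g$ or on $M$.

\begin{thm}[see Theorem~\ref{classification}]\label{B}
Let $m\ge3$. Two regular pairs, in space-times with the same Cauchy surface
$M$, have smoothly isotopic links of skies if and only if their Euler
functions are equivalent. In particular, $\sky_x$ and $\sky_y$ are
topologically unlinked if and only if $\chi_{x,y}$ is a constant that lies
in the $\cA(M)$-orbit of $0$.
\end{thm}

Thus, unless $\wt M$ is a rational homology sphere, the skies are
topologically linked exactly when the causal curves in some homotopy class
form a space of nonzero Euler characteristic.

\begin{thm}[see Section~\ref{threedim}]\label{C}
For $m=2$ the following are equivalent:
\begin{enumerate}
\item topological linking detects causality in $X$;
\item Legendrian linking detects causality in $X$;
\item $M\neq S^2$, and if $M=\RP^2$, then any two causal curves with the same
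endpoints are homotopic relative to these endpoints.
\end{enumerate}
\end{thm}

For $M\neq S^2,\RP^2$ this is \cite[Theorem B]{CN1}, which we use in the
proof.

\medskip
{\bf 3. Legendrian linking.} Our main result replaces the Euler
characteristic by the stable homotopy type.

\begin{thm}[see Section~\ref{legendrian}]\label{D}
Suppose that $M$ is not exceptional. Let $(x,y)$ and $(x',y')$ be regular
pairs in space-times with Cauchy surface $M$. If the links $(\sky_x,\sky_y)$
and $(\sky_{x'},\sky_{y'})$ are Legendrian isotopic, then
$$\Sigma^\infty C(x,y)_+\simeq\Sigma^\infty C(x',y')_+ .$$
In particular, $H_*(C(x,y);\Z)$ is a Legendrian link invariant.
\end{thm}

The nonvanishing of $H_0$ recovers the Legendrian Low conjecture in the
generality of \cite{CN1,CN2,Ch}. Every finite complex occurs as $C(x,y)$ when
$m$ is large (Example~\ref{realize}). The theorem cannot be strengthened to
a homotopy equivalence of the spaces themselves (Example~\ref{unstable}). For
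the remaining Cauchy surfaces we prove the following.

\begin{thm}[see Section~\ref{legendrian}]\label{E}
Let $M$ be exceptional and let $(x,y)$ be a regular pair. Take cohomology
with coefficients in any field.
\begin{enumerate}
\item Up to an overall shift of degrees, $H^*(P(x,y),C(x,y))$ depends only on
the Legendrian isotopy class of $(\sky_x,\sky_y)$.
\item Suppose that $x\le y$ and that the skies are Legendrian unlinked. Then
there is $d\ge m-1$, independent of the field, such that the restriction
$H^j(P(x,y))\to H^j(C(x,y))$ is an isomorphism for $j<d$, and
$H^j(C(x,y))=0$ for $j\ge d$. In particular, every path from $x$ to $y$ is
homotopic to a causal curve.
\end{enumerate}
\end{thm}

For closed Robertson--Walker space-times this gives the exact conformal
lifetime up to which linking detects causality (Example~\ref{RW}). We do not
prove a converse to (2) in general. Nor do we settle the conjecture of
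\cite{Ch} that Legendrian linking can fail only if $M$ carries a Riemannian
metric whose geodesics from some point all return at the same time.

\begin{rem}[Sources of the methods]
Section~\ref{euler} rests on Uhlenbeck's Morse theory of timelike curves
\cite{Uh}. The relation between linking numbers and degrees of fronts is
from \cite{Low,CR}. Section~\ref{smooth} applies the Whitney trick and
Hudson's theorem; see \cite{Ko} for related invariants of link maps.
Section~\ref{threedim} adapts Klingenberg's lemma on shortest geodesic loops.
Our main tool is the sheaf quantization of Guillermou, Kashiwara and Schapira
\cite{GKS}, reviewed in Appendix~\ref{review}. Quantizations of Riemannian
geodesic flows were studied in \cite{PS} and, for spheres and complex
projective spaces, in \cite{Ar}. The use of McCleary's theorem follows
\cite{FLS}. Homological and stable homotopy invariants of Legendrians in jet
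spaces, built from generating functions, appear in \cite{Tr,Ne,TT}.
\end{rem}

\section{The Euler characteristic of the space of causal curves}\label{euler}

{\it In this section $(x,y)$ is a regular pair.}

\begin{con}\label{chains}
The set $J^+(x)\cap\{t\le T\}$ is compact. So we can choose a partition
$0=t_0<\dots<t_N=T$, $N\ge2$, and open sets $A_i\subset M$ with
$J^+(x)\cap M_{t_{i-1}}\subset A_i\times t_{i-1}$, such that for $q\in A_i$
the set $J^+(q,t_{i-1})\cap\{t\le t_i\}$ lies in a convex normal
neighborhood. Then
$$J_i=\{(q',q)\in M\times A_i\mid(q,t_{i-1})\le(q',t_i)\}$$
is a smooth bundle of closed balls over $A_i$. Let $v,v'$ be the initial and
the final velocity of the short geodesic from $(q,t_{i-1})$ to $(q',t_i)$,
parameterized by $[0,1]$. Put $\rho_i=-g(v,v)$. Near $J_i$ we have
$J_i=\{\rho_i\ge0\}$, and
\begin{equation}\label{variation}
\partial_q\rho_i=2g(v,\cdot)|_{TM},\qquad
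\partial_{q'}\rho_i=-2g(v',\cdot)|_{TM}.
\end{equation}
Let $Z$ be the space of chains $(q_1,\dots,q_N)$ with
$(q_i,q_{i-1})\in J_i$ for all $i$, where $q_0=a$. It is an iterated ball
bundle, so it is compact and contractible. Define $e:Z\to M$ by $e=q_N$, and
put $Z_b=e^{-1}(b)\subset M^{N-1}$. We identify chains with broken causal
geodesics, so that $Z_b\subset C(x,y)$.
\end{con}

\begin{lem}\label{model}
The space $C(x,y)$ deformation retracts onto $Z_b$, and $Z_b$ deformation
retracts onto a compact smooth manifold with boundary. The homotopy type does
not change under small displacements of $b$.
\end{lem}

\begin{proof}
For the first retraction, replace the part of a causal curve over each
interval $[t_{i-1},t_{i-1}+s(t_i-t_{i-1})]$ by the short geodesic with the
same ends, and let $s$ run from $0$ to $1$.

Suppose that $\sum\lambda_id\rho_i=0$ at a point of $Z_b$, where the
$\lambda_i\ge0$ are not all zero and $\lambda_i=0$ whenever $\rho_i>0$. A
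future null vector is determined by its spatial part, which is nonzero. By
\eqref{variation}, all $\lambda_i$ are then positive, and the chain is an
unbroken null geodesic from $x$ to $y$. This contradicts regularity. Hence a
partition of unity gives a vector field $Y$ near $Z_b$ such that
$d\rho_i(Y)>0$ at every point of $Z_b$ where $\rho_i=0$.

Put $w=\prod\rho_i$ and $\ell=\sum\sqrt{\rho_i}$. Both
$dw(Y)/w=\sum d\rho_i(Y)/\rho_i$ and $d\ell(Y)$ tend to $+\infty$ as
$w\to0$ in $Z_b$. Choose $\delta>0$ so that both are positive on
$\{0<w\le\delta\}$. The flow of $Y$ retracts $Z_b$ onto the manifold with
boundary $U=Z_b\cap\{w\ge\delta\}$. The same $Y$ and $\delta$ serve for all
nearby $b$, so $U$ varies by an isotopy.
\end{proof}

\begin{prop}\label{degree}
Let $\Delta$ be the front disk of the isotopy $\varphi_{sT}(S_a)$, lifted at
$\tilde a$. Let $\tilde b$ be the end of the lift of $\alpha\in\pi_0P(x,y)$
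that starts at $\tilde a$. Then $\chi_{x,y}(\alpha)=\deg(\Delta,\tilde b)$.
\end{prop}

\begin{proof}
Passing to $\wt X$, we may assume that $M$ is simply connected. Let $B$ be
the unit ball of $(T_aM,h_0)$. For $v\in B$, let $(E_t(v),t)$ be the point
where the geodesic from $x$ with velocity $\partial_t+v$ meets $M_t$. The
maps $E_T$ and $\Delta$ are the restrictions of $E:B\times[0,T]\to M$ to the
top and to the rest of the boundary. So $\deg(\Delta,b)=\deg(E_T,b)$. By
Lemma~\ref{model} we may assume that $b$ is a regular value of $E_T$.

The points of $E_T^{-1}(b)$ are the timelike geodesics from $x$ to $y$. The
determinant of the Jacobi fields vanishing at $x$ has, at each conjugate
point, a zero of order equal to the multiplicity. So a geodesic contributes
$(-1)^\nu$ to the degree, where $\nu$ counts its conjugate points with
multiplicity.

By \eqref{variation}, these geodesics are exactly the critical points of the
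Lorentzian length $\ell$ on $\{w>0\}$, and they all lie in $U$. By the Morse
index theorem for timelike geodesics \cite{Uh}, \cite[Chapter 10]{BEE}, they
are nondegenerate, and the index of $-\ell$ is $\nu$. On $\partial U$ both
$d\ell(Y)$ and $dw(Y)$ are positive. Hence $-\grad\ell$ is homotopic there,
through nowhere zero fields, to the outward field $-\grad w$. The
Poincar\'e--Hopf theorem gives $\chi(U)=\sum(-1)^\nu=\deg(E_T,b)$.
\end{proof}

\begin{thm}\label{alkchi}
If $M$ is oriented, then $\alk(\sky_x,\sky_y)=\pm\chi(C(x,y))$, with a sign
depending only on $m$. If all conjugate points along the null geodesics from
$x$ have even multiplicity, then $\chi_{x,y}(\alpha)>0$ for every class
$\alpha$ that contains a causal curve.
\end{thm}

\begin{proof}
Move $y$ slightly so that $b\ne a$ and the lifts of $b$ are regular values of
$\Delta$. By \cite[Lemma 6.3]{CR}, $\alk$ is represented, up to a sign
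depending on $m$, by the degree at $b$ of the projection of $\Delta$ to $M$.
This degree is $\sum_{\tilde b}\deg(\Delta,\tilde b)=\chi(C(x,y))$.

Along a ray, the Jacobian of $\Delta$ is initially positive and vanishes at
the conjugate points to order equal to their multiplicities. In the even case
it is therefore nonnegative. If $\alpha$ contains a causal curve, then the
line $\tilde b\times[0,T]$ meets the boundary of $J^+(\tilde x)$, which is
covered by rays from $\tilde x$. So $\Delta^{-1}(\tilde b)\neq\emptyset$ and
the degree is positive.
\end{proof}

This proves Theorem~\ref{A}.

\section{Smooth classification of links of skies}\label{smooth}

\begin{lem}\label{groupA}
The group $\cA(M)$ is trivial unless $\wt M$ is a closed rational homology
sphere. For odd $m$ it consists of translations. For even $m$ its only
possible nontrivial element is $n\mapsto1-n$, and this requires $\wt M$ to be
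a homotopy sphere.
\end{lem}

\begin{proof}
Let $f:S^m\to\wt M$ come from a loop with data $(c,\eps)$. The lifted isotopy
gives a section of $f^*T^*\wt M$ with two zeros, at the poles, of indices $1$
and $-\eps$. So the Euler number of this bundle is $1-\eps$. If $\wt M$ is
noncompact, this gives $\eps=1$. Otherwise $c\,\chi(\wt M)=1-\eps$. By
Poincar\'e duality, $c\ne0$ makes $\wt M$ a rational homology sphere, and
$c=1$ makes it a homotopy sphere. The assertions follow.
\end{proof}

For a quotient of the round sphere, the geodesic flow to the antipode gives
$c=1$ and $\eps=(-1)^{m+1}$. So all the possibilities allowed by the lemma
are realized there.

Fix $a\ne b$. A {\it marking\/} of a link $(\Lambda_1,\Lambda_2)$ consists of
an isotopy from $S_a$ to $\Lambda_1$ and an isotopy from $S_b$ to
$\Lambda_2$. The two moving spheres may cross each other. For lifts
$\tilde a,\tilde b$, the traces of the lifted isotopies are oriented
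$m$-dimensional submanifolds of $ST^*\wt M\times[0,1]$ with disjoint
boundaries.

Their intersection number is invariant under simultaneous deck
transformations. Indeed, a deck transformation preserves the orientation of
$ST^*\wt M$, and it preserves or reverses the orientations of both traces. So
the number is a function $\lambda(\alpha)$ of the class $\alpha$ of paths from
$a$ to $b$ defined by $(\tilde a,\tilde b)$. We call $\lambda$ the {\it
crossing function}. We fix its overall sign so that
$\lambda(\alpha)=\deg(\Delta,\tilde b)$ when the second isotopy is constant
and $\Delta$ is the front disk of the first. By Proposition~\ref{degree}, a
link of skies has a marking with $\lambda=\chi_{x,y}$. So Theorem~\ref{B}
follows from the next result.

\begin{thm}\label{classification}
Let $m\ge3$. Two marked links are smoothly isotopic, as links, if and only if
their crossing functions are equivalent.
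\end{thm}

\begin{proof}
We first determine how $\lambda$ depends on the marking. Intersection numbers
are invariant under homotopies of the traces relative to their boundaries.
Up to such a homotopy, a new marking of $\Lambda_1$ is a loop at $S_a$
followed by the old marking. We may also assume that the second sphere waits
at $S_b$ during the loop. Suppose that the loop has data $(c,\eps)$ and that
its lift ends at $S_{\tilde a'}$. Then the new intersection number at
$(\tilde a,\tilde b)$ is $c$ plus $\eps$ times the old one at
$(\tilde a',\tilde b)$. So $\lambda$ changes by a left translation and an
element of $\cA(M)$. Loops of fibers realize all left translations and have
$(c,\eps)=(0,1)$.

In the same way, a change of the marking of $\Lambda_2$ gives a right
translation and the map $n\mapsto(-1)^mc+\eps n$. This map lies in $\cA(M)$ by
Lemma~\ref{groupA}. Hence the crossing functions of the markings of one link
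form exactly one equivalence class. An isotopy of links prolongs a marking
without creating crossings, which proves the ``only if'' part.

Conversely, if the two classes agree, choose markings with equal crossing
functions. Run the first marking backwards and then the second one forwards.
The traces $W_1,W_2\subset ST^*M\times[0,1]$ are embedded copies of
$S^{m-1}\times[0,1]$ that join the components of the two links. They are
simply connected, and $\pi_1(ST^*M)=\pi_1(M)$. Their equivariant intersection
number vanishes. Since $m\ge3$, the Whitney trick \cite[\S5]{Wa} makes them
disjoint by an isotopy fixed on the boundary. So the two links are smoothly
concordant. They have codimension $m\ge3$, and in this range concordant
embeddings of a closed manifold are isotopic \cite{Hu}.
\end{proof}

\begin{rem}
In \cite{CR} the manifold $M$ and the components of links are oriented. The
same proof classifies oriented links, with $\cA(M)$ replaced by its subgroup
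of translations.
\end{rem}

\section{Space-times of dimension $2+1$}\label{threedim}

{\it In this section $m=2$.} We prove Theorem~\ref{C}. The implication
$(1)\Rightarrow(2)$ is clear.

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
By \cite[Theorem B]{CN1} we may assume that $M=\RP^2$. Suppose that $x\le y$
have topologically unlinked skies. Choose lifts $\tilde x\le\tilde y$, and
let $z$ be the other lift of $x$. By (3), $z$ is causally unrelated to both
$\tilde x$ and $\tilde y$. So these two events, and the causal curves between
them, lie in
$$X'=\wt X\setminus\bigl(J^+(z)\cup J^-(z)\bigr).$$
This is a globally hyperbolic space-time with Cauchy surface
$\wt M_0\setminus z\cong\R^2$. Its space of light rays is
$ST^*S^2\setminus S_z$.

Lifting the unlinking isotopy, we obtain an orientation preserving
diffeomorphism $\theta$ of $ST^*S^2$ that preserves $S_z$ and takes
$\sky_{\tilde x},\sky_{\tilde y}$ to fibers. We may assume that $\theta$
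preserves the preimage of a small disk around $z$. Let $V$ be the
complementary solid torus. On $\partial V$ the map $\theta$ preserves the
orientation and the slopes of the meridians of both solid tori. These slopes
are distinct, so $\theta$ acts on $H_1(\partial V)$ by $\pm1$.

Therefore $\theta|_V$ is isotopic to the identity or to the map induced by a
reflection of the base disk. Both take fibers to fibers. So $\sky_{\tilde x}$
and $\sky_{\tilde y}$ are topologically unlinked in $V$. This contradicts
\cite[Theorem B]{CN1} applied to $X'$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Let $M=S^2$, and take $y=(a,T)$ with small $T>0$. The front of $x$ in $M_T$
is an embedded circle around $a$. Shrinking it to a point through the
complementary disk Legendrian unlinks the skies. So (2) fails.

Now let $M=\RP^2$, and suppose that some event is reached from $x=(a,0)$ by
two nonhomotopic causal curves. The set of such events is closed. Choose one
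of them, $y_0=(b,T)$, with the least $T$, and let $\gamma_1,\gamma_2$ be the
two curves. We parameterize them by $t$.

\smallskip
{\it Step 1. The curves $\gamma_1,\gamma_2$ are null geodesics, they are the
only causal curves from $x$ to $y_0$, and $y_0$ is not conjugate to $x$ along
either of them.}

If one class contained a timelike curve, then the points just before $y_0$ on
the curve of the other class would contradict minimality. So
$y_0\notin I^+(x)$. Every causal curve from $x$ to $y_0$ is thus a null
geodesic, and $y_0$ is not conjugate to $\gamma_i(s)$ for $0<s<T$.

For $q$ near $b$, let $u_i^s(q)$ be the time at which a ray from
$\gamma_i(s)$ close to $\gamma_i$ reaches $q\times\R$. This is a smooth
function with $u_i^s(b)=T$. Its differential at $b$ is the unit covector
$p_i$ dual to the final spatial velocity of $\gamma_i$. By minimality,
$\max(u_1^s,u_2^{s'})\ge T$ near $b$. Hence $p_1=-p_2$, so each of the two
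geodesics determines the other. This proves the uniqueness.

Restricting the inequality to the curve $u_1^s=u_2^{s'}$, we see that the
Hessian of $u_1^s+u_2^{s'}$ at $b$ is nonnegative on $\ker p_1$. Let $j_s$ be
the scalar Jacobi field along $\gamma_1$ with $j_s(s)=0$ and $j_s'(s)=1$. In a
fixed chart, the second derivative of $u_1^s$ along $\ker p_1$ is a fixed
positive multiple of $j_s'(T)/j_s(T)$ plus a term independent of $s$. If
$y_0$ were conjugate to $x$ along $\gamma_1$, this would tend to $-\infty$ as
$s\to0$. That is impossible, and the same argument applies to $\gamma_2$.

\smallskip
{\it Step 2. There is a Cauchy surface on which the fronts of $x$ and $y_0$
are both embedded.}

Let $K^+$ consist of $M_T$ and the future null cut points of $x$ with
$t\le T$. Let $K^-$ consist of $M_0$ and the past null cut points of $y_0$
with $t\ge0$. Null cut loci are closed \cite[Chapter 9]{BEE}, so both sets
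are compact. Suppose that $p\le p'$ with $p\in K^+$ and $p'\in K^-$. Then
$0<t(p)\le t(p')<T$, so $x\le p\le p'\le y_0$. By Step 1, $p$ is a cut point
of $\gamma_1$ or $\gamma_2$ lying before $y_0$, which contradicts
$y_0\notin I^+(x)$.

Thus $J^+(K^+)$ and $J^-(K^-)$ are disjoint closed sets. Their common
complement is open and causally convex, and every inextendible causal curve
meets it. So it is globally hyperbolic, and a smooth spacelike Cauchy surface
$\Sigma$ of it is a Cauchy surface of $X$. The rays from $x$ and the rays to
$y_0$ meet $\Sigma$ before their cut points. Hence $D=J^+(x)\cap\Sigma$ and
$D'=J^-(y_0)\cap\Sigma$ are smoothly embedded disks. The two skies are the
outward conormal of $\partial D$ and the inward conormal of $\partial D'$.

\smallskip
{\it Step 3. Comparison with the round metric.}

By Step 1, $D$ and $D'$ meet only at the two points $\gamma_i\cap\Sigma$, and
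their boundaries have simple tangencies there. Replace $y_0$ by
$y=(b,T+\eps)$ with small $\eps>0$. Then $\partial D'$ moves outwards, and
$D\cap D'$ becomes a pair of bigons with transverse corners. The union
$D\cup D'$ is a regular neighborhood of a simple closed curve homotopic to
$\gamma_1\gamma_2^{-1}$. This curve is not contractible in $\RP^2$. So
$D\cup D'$ is a M\"obius band, and its complement is a disk.

Consequently the triple $(\Sigma,D,D')$ is, up to diffeomorphism, the same for
all space-times under consideration. Diffeomorphisms of $\Sigma$ preserve
Legendrian unlinking, so it suffices to check one example. Take $\RP^2\times\R$
with the round static metric. There $T=\pi/2$, and $b$ is at distance $\pi/2$
from $a$. The event $x'=(a,\pi)$ has the same sky as $x$ and is causally
unrelated to $y$. So the skies of $x\le y$ are Legendrian unlinked, and (2)
fails.
\end{proof}

\section{The sheaf of an event}\label{sheafevent}

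{\it From now on $k$ is a field or the sphere spectrum $\sph$, and we use the
notation of Appendix~\ref{review}.} We write $k_q$ for the skyscraper sheaf
at $q$.

\begin{defin}
A sheaf is {\it admissible on a Legendrian sphere\/} $\Lambda$ if it is the
transport of some $k_q$ along a Legendrian isotopy from $S_q$ to $\Lambda$.
The {\it sheaf $F_x$ of the event\/} $x=(a,0)$ at time $T$ is the transport of
$k_a$ along $\varphi_t(S_a)$, $0\le t\le T$.
\end{defin}

\begin{prop}\label{stalk}
In the notation of Construction~\ref{chains}, $F_x\cong e_*k_Z$. For a regular
pair, the stalk $(F_x)_b$ is therefore the cochain complex (for $k=\sph$, the
dual spectrum) of $C(x,y)$. For $k=\sph$ we have
$$\Hom(F_x,\sph_b)\simeq\Sigma^\infty C(x,y)_+.$$
\end{prop}

\begin{proof}
Let $K$ be the kernel of the isotopy $\varphi_t\varphi_{t_{i-1}}^{-1}$,
restricted to $M\times A_i\times[t_{i-1},t_i]$. We claim that
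$K_{t_i}\cong k_{J_i}$.

The sheaf $K$ is locally constant away from the triples $(q',q,t)$ for which a
ray joins $(q,t_{i-1})$ to $(q',t)$. If $(q',q)\notin J_i$, then the segment
$(q',q)\times[t_{i-1},t_i]$ avoids these triples, and $K$ vanishes at its
initial point. So $K_{t_i}$ is supported in $J_i$.

Outside the zero section, the microsupport of $K_{t_i}$ is a conic Lagrangian
lying over the hypersurface $\partial J_i$. By our sign convention and
\eqref{variation}, it consists of the inward conormals of $J_i$. Near
$\partial J_i$ the sheaf is thus pulled back from $\R$ by $\rho_i$
\cite[Proposition 5.4.5]{KS}. The absence of the outward conormal says that
the stalk at $0$ maps isomorphically to the nearby stalks on the positive
side. Hence $K_{t_i}$ is locally constant on $J_i$.

No nonzero covector in the microsupport of $K$ has vanishing first component.
So the proper direct image of $K$ on $A_i\times[t_{i-1},t_i]$ is locally
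constant, and it is $k_{A_i}$ at $t=t_{i-1}$. Since $J_i\to A_i$ is a ball
bundle, the locally constant sheaf $K_{t_i}|_{J_i}$ is the pullback of its
direct image. This proves the claim.

Now $F_x\cong k_{J_N}\circ\dots\circ k_{J_1}\circ k_a$, which is $e_*k_Z$ by
proper base change. Its stalk at $b$ is $\Gamma(Z_b,k)$. Finally
$\Hom(F_x,k_b)=\Hom((F_x)_b,k)$, and Lemma~\ref{model} completes the proof.
\end{proof}

{\it For the rest of this section $M$ is closed, $k$ is a field, and sheaves
are bounded below.} Call a sheaf $Q$ {\it reduced\/} if $\Hom(L,Q)=0$ for all
locally constant $L$. A {\it reduction\/} of $F$ is a morphism $F\to Q(F)$ to
a reduced sheaf whose cone is locally constant.

If $F\to F'$ has locally constant cone and $Q$ is reduced, then
$\Hom(F',Q)\cong\Hom(F,Q)$. It follows that reductions are unique, and that
such $F$ and $F'$ have the same reduction. The equivalences defined by contact
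isotopies preserve locally constant sheaves, so they commute with reduction.

Let $f:PM\to M$ be the fibration of paths starting at $a$, and put
$\cP_a=f_*k_{PM}$. This is a locally constant sheaf whose stalk at $b$ is
$C^*(P(x,y))$.

\begin{lem}\label{reduction}
We have $Q(k_a)=\cone(\cP_a\to k_a)$ and $Q(F_x)=\cone(\cP_a\to F_x)$. In
particular, for a regular pair,
$$Q(F_x)_b\cong C^*\bigl(P(x,y),C(x,y)\bigr)[1],$$
and $Q(k_a)_b\cong C^*(P(x,y))[1]$ if $b\ne a$.
\end{lem}

\begin{proof}
The morphisms are induced by the inclusions $\{\text{constant path}\}\subset
Z\subset PM$ of spaces over $M$. All three spaces are contractible and locally
contractible. If $f':Y\to M$ is any of them and $L$ is locally constant, then
$f'^{-1}L$ is constant. Hence
$$\Hom(L,f'_*k_Y)=\Hom(f'^{-1}L,k_Y)=\Hom(L_a,k),$$
compatibly with the inclusions. So both cones are reduced. The stalks are
given by Proposition~\ref{stalk}.
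\end{proof}

\section{Admissible sheaves on a fiber}

To obtain link invariants we must know how an admissible sheaf depends on the
isotopy that produces it. An admissible sheaf $G$ on $S_q$ is the transport of
$k_q$ along a Legendrian loop. It has compact support, it is locally constant
on $M\setminus q$, and $\Gamma(M,G)=k$. Over a field it is bounded, and its
microstalk is $k[-d]$. The integer $d$ is the shift of the loop, and it does
not depend on the field (see \ref{shift}).

\begin{prop}\label{loops}
Let $k$ be a field and let $G$ be admissible on $S_q$ with shift $d$.
\begin{enumerate}
\item If $d=0$, then $G\cong k_q$.
\item If $d\ne0$, then $M$ is exceptional.
\item If $d>0$, there is an exact triangle $L\to G\to k_q[-d]$, where $L$ is
locally constant with lowest degree $0$ and highest degree $d+1-m$.
\item If $d<0$, there is an exact triangle $k_q[-d]\to G\to L$, where $L$ is
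locally constant with lowest degree $d-1$ and highest degree $-m$.
\end{enumerate}
\end{prop}

\begin{proof}
The loop lifts to an isotopy between two fibers of $ST^*\wt M$, and $G$ is the
direct image of the corresponding admissible sheaf on $\wt M$. So we may
assume that $M$ is simply connected. If $M$ is noncompact, then $G$ vanishes
on the connected set $M\setminus q$. Then $G\cong k_q$ and $d=0$. So let $M$ be
closed. Now $M\setminus q$ is simply connected, and the cohomology sheaves
$\mathcal H^j$ of $G$ are constant on it.

\smallskip
{\it Step 1. If $d\le0$, there is a morphism $k_q[-d]\to G$ with locally
constant cone.}

Let $S$ be a small sphere around $q$, let $b\in S$, and let $r:G_q\to G_b$ be
the restriction map. The microstalk is $\mu=\fib(r)\cong k[-d]$. So $r$ is an
isomorphism on $H^j$ for $j\ne d-1,d$.

If $j$ is the lowest degree of $G$, then
$H^j(M,G)=\Gamma(M,\mathcal H^j)=H^j(G_q)$. For $j\le d-2$ the sheaf
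$\mathcal H^j$ would be constant and nonzero, which contradicts
$\Gamma(M,G)=k$. Hence $G$ lives in degrees $\ge d-1$, and
$H^{d-1}(G_q)=H^{d-1}(M,G)=0$. In particular, $H^{d-1}(G_b)\to H^d(\mu)=k$ is
injective.

We have $\Hom(k_q,G)=\fib(G_q\to\Gamma(S,G))$. Restriction to $b$ gives a map
$\Hom(k_q,G)\to\mu$, which records the effect of a morphism on microstalks.
Its cone is $\Gamma_c(S\setminus b,G)=G_b[1-m]$. We claim that this map is onto
in degree $d$. If $H^{d-1}(G_b)=0$, this holds because $H^{d+1-m}(G_b)=0$.
Otherwise the composite
$$H^{d-1}(G_b)=H^{d-1}(S,G)\to H^d\Hom(k_q,G)\to H^d(\mu)$$
is already onto.

So some morphism $k_q[-d]\to G$ is an isomorphism on microstalks. For its cone
$L$ the map $L_q\to L_b$ is an isomorphism. Hence $L$ has constant cohomology
sheaves.

\smallskip
{\it Step 2. Proof of $(1)$, $(3)$ and $(4)$.}

Let $L\ne0$ be bounded and locally constant, with extreme degrees
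$j_0\le j_1$. The corners of the hypercohomology spectral sequence show that
$\Gamma(M,L)$ has extreme degrees $j_0$ and $j_1+m$.

If $d=0$, then $\Gamma(M,L)=\cone(k\to k)$ lies in degrees $-1$ and $0$. Since
$m\ge2$, this forces $L=0$. If $d<0$, then $\Gamma(M,L)=k\oplus k[1-d]$, which
gives (4).

Let $d>0$. Extend the loop to a contact isotopy, and let $\Psi$ be the
resulting equivalence, so that $G=\Psi k_q$. The sheaf $\Psi^{-1}k_q$ is
admissible with shift $-d$. By Step 1 there is a morphism
$k_q[d]\to\Psi^{-1}k_q$ with locally constant cone. Applying $\Psi$ and
shifting, we get a triangle $L\to G\to k_q[-d]$. Here
$\Gamma(M,L)=k\oplus k[-d-1]$, which gives (3).

\smallskip
{\it Step 3. Proof of $(2)$.}

By (3) and (4), $Q(G)\cong Q(k_q)[-d]$. On the other hand,
$Q(G)=\Psi Q(k_q)$ is the cone of a morphism $\cP_q\cong\Psi\cP_q\to G$. The
stalks at $b\ne q$ thus form a triangle
$$C^*(\Omega M)\to G_b\to C^*(\Omega M)[1-d].$$
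Since $G_b$ is bounded, $H^j(\Omega M;k)\cong H^{j-d}(\Omega M;k)$ for all
large $j$. So if $d\ne0$, the Betti numbers of $\Omega M$ are bounded over
every field.

McCleary's theorem \cite{Mc} says that the mod $p$ Betti numbers of the loop
space of a simply connected finite complex are unbounded if its mod $p$
cohomology algebra needs at least two generators. Hence
$H^*(M;\mathbb F_p)$ has one generator, of degree at least $2$, for every
prime $p$. It is then never nonzero in two consecutive degrees, so
$H^*(M;\Z)$ is torsion free. The powers of an integral generator of the lowest
positive degree generate modulo every prime. Therefore they generate
$H^*(M;\Z)$.
\end{proof}

\begin{cor}\label{unique}
Let $F,F'$ be admissible on the same Legendrian sphere.
\begin{enumerate}
\item If $M$ is not exceptional, then $F\cong F'$. This also holds for
$k=\sph$.
\item If $M$ is exceptional and $k$ is a field, then $F$ and a shift of $F'$
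are related by a morphism, in one of the two directions, with locally constant
cone.
\end{enumerate}
\end{cor}

\begin{proof}
Transport both sheaves back along the isotopy that defines $F'$. We may then
assume that $F'=k_q$ and that $F=G$ is admissible on $S_q$. Over a field, apply
Proposition~\ref{loops}.

Let $k=\sph$. Write $G=\Psi\sph_q$, where $\Psi$ comes from a contact isotopy
whose final map $\psi$ preserves $S_q$. Let $b\ne q$. The sheaf
$\Psi^{-1}\sph_b$ is carried by $\psi^{-1}(S_b)$, which misses $S_q$. So it is
locally constant near $q$. For every spectrum $V$ we get
$$\Hom(G_b,V)=\Hom(G,V\otimes\sph_b)
=\Hom(\sph_q,V\otimes\Psi^{-1}\sph_b)
=V\otimes(\Psi^{-1}\sph_b)_q[-m].$$
The right side commutes with direct sums in $V$. Hence $G_b$ is a finite
spectrum. Transport commutes with change of coefficients, so by the case of
fields $G_b$ has zero homology over every field. Thus $G_b=0$. So $G$ is
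supported at $q$, and $\Gamma(M,G)=\sph$ gives $G\cong\sph_q$.
\end{proof}

\section{Legendrian linking and causal curves}\label{legendrian}

\begin{proof}[Proof of Theorem~\ref{D}]
Take $k=\sph$. Extend the Legendrian isotopy between the two links to a contact
isotopy, and let $\Psi$ be the corresponding equivalence. The sheaves
$\Psi F_x$ and $F_{x'}$ are admissible on the same sphere, and so are
$\Psi\sph_b$ and $\sph_{b'}$. By Corollary~\ref{unique} and
Proposition~\ref{stalk},
$$\Sigma^\infty C(x,y)_+\simeq\Hom(F_x,\sph_b)\simeq\Hom(F_{x'},\sph_{b'})
\simeq\Sigma^\infty C(x',y')_+.\qedhere$$
\end{proof}

For Theorem~\ref{E} we need to unlink while keeping one component fixed.
Compare \cite[\S2.1]{Ne} for a similar use of graphs of $1$-jets.

\begin{lem}\label{fix}
If $(\Lambda,S_b)$ is Legendrian unlinked, then $\Lambda$ is Legendrian
isotopic to a fiber in the complement of $S_b$.
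\end{lem}

\begin{proof}
There is a contactomorphism $\psi$ with $\psi(S_b)=S_b$ and
$\psi(S_{a'})=\Lambda$ for some $a'\ne b$. Choose a chart $\R^m$ centered at
$b$. The hodograph transformation identifies $ST^*\R^m$ with $J^1S^{m-1}$, and
it takes $S_v$ to the $1$-jet of the function $l_v=\langle v,\cdot\rangle$. A
graph $j^1f$ misses $S_b$ exactly when $0$ is a regular value of $f$.

Fix $v\ne0$. Moving $a'$ to $sv$ inside $M\setminus b$, we isotope $\Lambda$ to
$\psi(S_{sv})$ in the complement of $S_b$. For small $s>0$ this is a graph
$j^1f_s$, where $f_s=su+O(s^2)$ in the $C^1$ norm. Here
$u=(\kappa l_v)\circ\psi^{-1}$, and $\kappa$ is the nowhere zero conformal
factor of $\psi$ along $S_b$. So $0$ is a regular value of $u$, and
$\{u\ge0\}$ is a smooth disk in $S^{m-1}$. The same is true of $f_s$ for small
$s$.

By the disk theorem, an isotopy of $S^{m-1}$ carries $\{f_s\ge0\}$ to the
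hemisphere $\{l_v\ge0\}$. After this isotopy, interpolate linearly between the
function obtained and $l_v$. Zero remains a regular value throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Write $P=P(x,y)$ and $C=C(x,y)$.

(1) The sheaf $Q(F_x)$ is locally constant near $b$. By Lemma~\ref{reduction},
$$\Hom(k_b,Q(F_x))\cong Q(F_x)_b[-m]\cong C^*(P,C)[1-m].$$
The left side is preserved when an equivalence $\Psi$ is applied to both
sheaves. By Corollary~\ref{unique}(2), it changes only by a shift when $k_b$
and $F_x$ are replaced by other admissible sheaves on the same spheres. Now
argue as in the proof of Theorem~\ref{D}.

(2) Transport $F_x$ along the isotopy of Lemma~\ref{fix}. We get an admissible
sheaf $G$ on a fiber $S_q$, $q\ne b$. Let $d$ be its shift. The isotopy avoids
$S_b$, so it changes neither the stalk of $F_x$ at $b$ nor that of $Q(F_x)$.
Hence
$$C^*(C)\cong G_b,\qquad
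C^*(P,C)\cong Q(G)_b[-1]\cong Q(k_q)_b[-1-d]\cong C^*(P)[-d].$$
Since $C\neq\emptyset$, we have $H^0(G_b)\ne0$. By Proposition~\ref{loops} this
forces $d>0$. Moreover $d\ge m-1$, and $H^j(C)=0$ for $j>d+1-m$.

Since $H^j(P,C)=0$ for $j<d$, the restriction $H^j(P)\to H^j(C)$ is bijective
for $j\le d-2$ and injective for $j=d-1$. If $m\ge3$, then $H^{d-1}(C)=0$ and
we are done. If $m=2$, then $\wt M=S^2$, and every $H^j(P)$, $j\ge0$, has
dimension $|\pi_1(M)|$. The map $H^0(P)\cong H^d(P,C)\to H^d(P)$ is onto because
$H^d(C)=0$. So it is injective, and $H^{d-1}(P)\to H^{d-1}(C)$ is onto.
\end{proof}

\section{Examples}

\begin{prop}\label{balls}
Let $D,D'\subset M$ be smoothly embedded closed $m$-balls with transverse
boundaries. There is a space-time with Cauchy surface $M$ and a regular pair
$(x,y)$ in it with the following properties. The space $C(x,y)$ is homotopy
equivalent to $D\cap D'$. The link of skies is Legendrian isotopic to the pair
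formed by the outward conormal of $\partial D$ and the inward conormal of
$\partial D'$.
\end{prop}

\begin{proof}
Choose complete metrics $h,h'$ that agree outside a compact set, such that $D$
is the unit ball about $a$ in a Euclidean chart for $h$, and $D'$ is the unit
ball about $b$ in a Euclidean chart for $h'$. Put $h_t=h$ for $t\le1-\eta$ and
$h_t=h'$ for $t\ge1+\eta$, and use convex combinations in between. Take
$x=(a,0)$ and $y=(b,2)$.

For small $\eta$, the fronts of $x$ at times $0<t\le1$ foliate a punctured ball
$D_\eta\setminus a$, and $D_\eta$ is $C^\infty$-close to $D$. In the same way,
the fronts of $y$ at times $1\le t<2$ foliate $D'_\eta\setminus b$. The
description of the link follows by using $\iota_1$.

Given $c\in C(x,y)$ and $s\in[0,1]$, replace $c|_{[0,s]}$ by the curve that
follows the unique ray from $x$ to $c(s)$ and then stays at $c(s)$. Do the same
symmetrically on $[2-s,2]$. This retracts $C(x,y)$ onto a copy of
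$D_\eta\cap D'_\eta\cong D\cap D'$.
\end{proof}

\begin{ex}[Prescribing the space of causal curves]\label{realize}
Let $f:\R^{m-1}\to\R$ be positive outside a compact set and have $0$ as a
regular value. In a chart with coordinates $(q,z)\in\R^{m-1}\times\R$, choose
balls $D,D'$ that meet only inside a large box, where they are given by $z\le0$
and $z\ge f(q)$. Then $C(x,y)\simeq\{f\le0\}$, and all causal curves from $x$ to
$y$ are homotopic. So every compact smooth domain in $\R^{m-1}$ occurs. For
large $m$ this includes any given finite complex.

For $m\ge3$, take the union of $j\ge1$ disjoint copies of $S^1\times D^{m-2}$.
By Theorem~\ref{B} the skies are topologically unlinked. If $M$ is not
exceptional, Theorem~\ref{D} shows that these links are pairwise not Legendrian
isotopic. It also separates the links obtained from $\mathbb{CP}^2$ and from
$S^2\vee S^4$, although these spaces have the same homology.
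\end{ex}

\begin{ex}[The homotopy type is not an invariant]\label{unstable}
Let $n=m-1\ge2$. Choose $f_0:\R^n\to\R$ such that $\{f_0\le0\}$ is the union of
a ball and a spherical shell that touch only at the origin. We require that
$f_0=-q_1^2+q_2^2+\dots+q_n^2$ near the origin, and that $f_0$ has no other
critical point on its zero level. For small $\eps>0$ and $f=f_0+\eps$, the set
$\{f\le0\}$ is the disjoint union of a ball and a shell.

Let $\beta(q)=\eps\beta_0(q/\sqrt\eps)$. Here $\beta_0$ is a fixed bump function,
chosen so that adding $\beta$ to $f$ removes one open ball from the component
lying on the side $q_1>0$. Put $R=\operatorname{diag}(-1,-1,1,\dots,1)$. Apply
Example~\ref{realize} to $f+\beta$ and to $f+\beta\circ R$. The two spaces of
causal curves have the homotopy types
$$S^{n-1}\sqcup S^{n-1}\qquad\text{and}\qquad
\mathrm{pt}\sqcup(S^{n-1}\vee S^{n-1}),$$
which are different. We show that the two links are Legendrian isotopic.

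Over the box, the covectors with positive $dz$-component form an open subset of
$J^1\R^n$. There the link defined by $f$ consists of the zero section and
$j^1f$. Use the coordinates $(q,p,z')$ with $z'=z-p\cdot q/2$. Linear symplectic
maps of $(q,p)$ that keep $z'$ fixed are contactomorphisms. Near the origin the
two components are $L_1\times\{0\}$ and $L_2\times\{\eps\}$, where $L_1,L_2$ are
transverse Lagrangian subspaces.

The linear symplectic maps that preserve both $L_i$ form a copy of $GL(n,\R)$.
The map induced by $R$ lies in its identity component. Join it to the identity
in this group, and cut off the contact Hamiltonian outside a fixed small
neighborhood of the origin. The Hamiltonian still vanishes on both components,
so the isotopy preserves the link defined by $f$. The parts of $j^1f$ and
$j^1(f+\beta)$ over $\supp\beta$ stay within $O(\sqrt\eps)$ of the origin, where
the cutoff has no effect. Hence the isotopy carries the link defined by
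$f+\beta$ to the link defined by $f+\beta\circ R$.
\end{ex}

\begin{ex}[Detection in the presence of conjugate points]
Let $M=SU(3)$ with a bi-invariant metric, and let $X=M\times\R$ be static. Every
light ray has conjugate points, so the theorem of \cite{CR} does not apply.
These points all have even multiplicity \cite[\S21]{Mi}, and $\alk$ is
$\Z$-valued by \cite[Theorem 2.2]{CR}. By Theorem~\ref{A}, $\alk$ detects
causality in $X$.
\end{ex}

\begin{ex}[Closed Robertson--Walker space-times]\label{RW}
Let $M=S^m/\Gamma$ be a quotient of the unit sphere. Let $X$ be conformal to the
static space-time $M\times I$, where $I$ is an open interval of length
$\tau\le\infty$. {\it Legendrian linking detects causality in $X$ if and only if
$\tau\le\pi-\diam M$.}

Indeed, the antipodal map descends to $M$. For $a,b\in M$ we have
$$\max_{\gamma\in\Gamma}d(\tilde a,\gamma\tilde b)=\pi-d(-a,b)\ge\pi-\diam M.$$
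If $\tau\le\pi-\diam M$, then no two events are joined by causal curves in all
homotopy classes, and Theorem~\ref{E} applies. Otherwise choose $a,b$ with
$d(-a,b)=\diam M$, and take $\pi-\diam M<T<\min(\tau,\pi)$. After a translation
of $I$, the events $x=(a,0)\le y=(b,T)$ lie in $X$. For $T\le t\le\pi$ the
geodesic flow moves the front of $x$ within distance $\pi-t<\diam M$ of $-a$, and
ends by collapsing it to that point. This Legendrian unlinks the skies.
\end{ex}

\appendix
\section{A brief review of sheaf quantization}\label{review}

For a field $k$, a {\it sheaf\/} is an object of the derived category of sheaves
of $k$-vector spaces. For $k=\sph$ it is a sheaf of spectra. All functors,
including $\Hom$ and $\Gamma$, are derived. A sheaf is locally constant exactly
when its microsupport \cite{KS} lies in the zero section.

We say that a sheaf on $M$ is {\it carried\/} by a closed set
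$\Lambda\subset ST^*M$ if every nonzero covector in its microsupport is a {\it
negative\/} multiple of a covector representing a point of $\Lambda$. With this
sign, the constant sheaf on a closed ball is carried by the outward conormal of
the boundary. The results below are those of \cite{GKS}, conjugated by the
antipodal map. For unbounded complexes and for spectra see \cite[\S3]{Ku} and
\cite[\S6]{NS}, which build on \cite{RS}.

\begin{thm}[{\cite[Theorem 3.7, Proposition 3.12]{GKS}}]
Let $\psi_t$, $t\in I$, be a contact isotopy of $ST^*M$ with
$\psi_0=\mathrm{id}$. There is a unique sheaf $K$ on $M\times M\times I$, the
kernel of the isotopy, such that $K_0$ is the constant sheaf on the diagonal and
the microsupport of $K$ outside the zero section is the conic Lagrangian movie of
the graphs of $\psi_t$. Both projections of its support to $M\times I$ are
proper, and over a field $K$ is locally bounded.

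The convolutions $\Psi_t=K_t\circ(\cdot)$ are equivalences. If $F$ is carried by
$\Lambda$, then $\Psi_tF$ is carried by $\psi_t(\Lambda)$, and $K\circ F$ is the
unique sheaf on $M\times I$ that is carried by the movie of the sets
$\psi_t(\Lambda)$ and restricts to $F$ at $t=0$.
\end{thm}

\begin{defin}[transport]
A Legendrian isotopy $\Lambda^s$ of compact submanifolds extends to a compactly
supported contact isotopy. For $F$ carried by $\Lambda^0$, the sheaf $\Psi_1F$ is
the {\it transport\/} of $F$. By the uniqueness statement it does not depend on
the extension.

Uniqueness also gives the following properties. Transport is compatible with
concatenation and reversal of isotopies, and with change of coefficients. For
compactly supported sheaves it commutes with direct images under coverings. It
does not change locally constant sheaves. Along a path of fibers it takes
skyscrapers to skyscrapers.

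Transport preserves compactness of the support and, for such sheaves, the global
sections \cite[\S1]{GKS}. If all the $\Lambda^s$ avoid $S_b$, then the sheaf on
$M\times I$ is locally constant near $b\times I$, so the stalk at $b$ does not
change.
\end{defin}

\begin{defin}[shift of a loop]\label{shift}
Let $k$ be a field and let $G$ be a bounded sheaf carried by $S_q$. Its {\it
microstalk\/} is $\fib(G_q\to G_b)$ for a nearby point $b\ne q$. The sheaf is
{\it simple\/} if the microstalk is a shift of $k$.

The kernel $K$ is simple along its microsupport. By \cite[\S7.5]{KS}, in
particular Theorem 7.5.11 there, transport along a Legendrian loop at $S_q$ takes
a simple sheaf with microstalk $\mu$ to one with microstalk $\mu[-d]$. The integer
$d$ is a Maslov index of the loop and depends neither on the sheaf nor on $k$. We
call it the {\it shift\/} of the loop. The reversed loop has shift $-d$.
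\end{defin}

\end{document}
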